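\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\overline{b}}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Quasi-stationary limits of L\'evy processes above a moving boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A non-lattice L\'evy process, whose increments are unbounded above and have a positive exponential moment, is killed when it falls to an arbitrary moving boundary.
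For a process started from a point, it is proven that the killing rate has a positive finite limit if and only if the boundary has an asymptotic speed larger than the mean.
In that case the conditioned process, seen from the boundary, converges to the minimal quasi-stationary distribution.
For general initial distributions, the limit is determined by the logarithmic decay rate of the initial tail.
In particular, the FKPP-type free boundary problem driven by the process converges to a travelling wave under a necessary and sufficient condition on the initial data. This was known for Brownian motion.
\end{abstract}

\section{Introduction}

Let $Y$ be a real L\'evy process and $\tau_0:=\inf\{t>0\mid Y_t\le0\}$.
A probability distribution $\nu$ on $(0,\infty)$ is a \textit{quasi-stationary distribution} of $Y$ \textit{with rate} $r>0$ when
\begin{align}
\bP_\nu[Y_t\in dx,\ \tau_0>t]=\e^{-rt}\nu(dx)\quad(t>0).
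\end{align}
Such distributions come in one-parameter families, and the basic question is which of them the conditioned process selects.
We answer this question when the level $0$ is replaced by an arbitrary moving boundary.

For a fixed boundary, Yamato \cite{Y} found all quasi-stationary distributions of a spectrally positive process in terms of its scale functions.
Kyprianou and Palmowski \cite{KP} obtained the Yaglom limit for two classes of processes defined by regular variation.
For Brownian motion with drift, domains of attraction were studied by Mart\'inez, Picco and San Mart\'in \cite{MPSM}; see also Tough \cite{T}.
Moving boundaries were considered by O\c{c}afrain \cite{O} under a uniform mixing condition, which leaves no room for a family of quasi-stationary distributions.

One can also prescribe the lifetime and look for the boundary.
This is the \textit{inverse first-passage problem}; see Klump and Savov \cite{KS} for its solvability for L\'evy processes.
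If the lifetime is exponential with rate $r$, the conditional density formally solves the free boundary problem
\begin{align}
\partial_t f=\mathcal{L}^{*}f+rf\quad(x>b(t)),\qquad f=0\quad(x<b(t)),\qquad \int f\,dx=1,\label{FBP}
\end{align}
where $\mathcal L$ is the generator.
For Brownian motion, \eqref{FBP} is the hydrodynamic limit of branching Brownian motion with selection \cite{DFPS}.
Berestycki, Penington and Tough \cite{BPT} recently proved in that case a necessary and sufficient condition for convergence to the minimal travelling wave, analogous to Bramson's \cite{Br} for the FKPP equation.

Groisman and Jonckheere \cite{GJ} emphasized that these are two sides of one selection problem.
In the first the speed is given and the system chooses the rate, and in the second the roles are exchanged.
Under a Gaussian component and two-sided exponential moments, they showed that quasi-stationary distributions and FKPP travelling waves exist for the same parameters.
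We prove a dynamical form of this correspondence: for every boundary, the rate stabilizes exactly when the speed does, and this forces the conditioned process to converge.

\subsection{Main results}

Let $X$ be a real L\'evy process with initial distribution $\mu$.
Put $\xi_t:=X_t-X_0$ and $\kappa(\alpha):=\log\bE[\e^{\alpha\xi_1}]$ for $\alpha\ge0$.
Throughout the paper we assume:
\begin{quote}
$\xi_1$ is not concentrated on a set of the form $a+d\mathbb Z$, it is unbounded above, and $\kappa(\alpha)<\infty$ for some $\alpha>0$.
\end{quote}
The second condition only excludes a drift minus a subordinator.
Jumps of both signs are allowed, and no density or regular variation is required.
Define
\begin{align}
\Gamma(c):=\sup_{\alpha\ge0}\,(c\alpha-\kappa(\alpha))\quad(c\in\bR).
\end{align}
Since $\kappa(\alpha)/\alpha\to\infty$, the supremum is attained.
The function $\Gamma$ is finite and continuous, and it is an increasing bijection from $(\bE\xi_1,\infty)$ to $(0,\infty)$.
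For $0<r\le\Gamma(c)$, let $\theta=\theta(c,r)$ be the smallest positive solution of
\begin{align}
c\theta-\kappa(\theta)=r.
\end{align}

We first name the limits.
The following is known for spectrally positive processes \cite{Y}, and the existence is known under the assumptions of \cite{GJ}.

\begin{Prop}\label{prop:QSD}
For $0<r\le\Gamma(c)$, the process $X_t-ct$ has exactly one quasi-stationary distribution $\nu_{c,r}$ with rate $r$.
It has no atoms and its support is $[0,\infty)$.
No rate larger than $\Gamma(c)$ occurs.
\end{Prop}

We call $\nu_{c,\Gamma(c)}$ \textit{minimal}.
If $X$ has no negative jumps, then \cite[Theorem 1.1]{Y} gives
\begin{align}
\nu_{c,r}(dx)=rW_c^{(-r)}(x)\,dx,\label{scale}
\end{align}
where $W_c^{(q)}$ is the $q$-scale function of $X_t-ct$.

A \textit{boundary} is an upper semicontinuous function $b:(0,\infty)\to[-\infty,\infty)$. Put
\begin{align}
\tau:=\inf\{t>0\mid X_t\le b(t)\},\qquad S(t):=\bP[\tau>t],
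\end{align}
and assume only that $S(t)>0$ for every $t$.
Given $0<r\le\Gamma(c)$, set
\begin{align}
\bb(t):=\sup_{0\le h\le1}(b(t+h)-ch).
\end{align}
Consider the following conditions on the lifetime, the boundary and the initial distribution.
\begin{itemize}
\item[(L)] $S(t+h)/S(t)\to\e^{-rh}$ as $t\to\infty$, for every $h>0$.
\item[(B)] $\bb(t)$ is finite for large $t$, and for all $0\le h_1<h_2$,
\[
\sup_{h_1\le h\le h_2}(b(t+h)-ch)-\bb(t)\xrightarrow[t\to\infty]{}0 .
\]
\item[(I)] If $r<\Gamma(c)$, then $\lim_{x\to\infty}x^{-1}\log\mu(x,\infty)=-\theta$.

If $r=\Gamma(c)$, then $\limsup_{x\to\infty}x^{-1}\log\mu(x,\infty)\le-\theta$.
\end{itemize}

\begin{Rem}
When $b$ is monotone or uniformly continuous, (B) says that $b(t+h)-b(t)\to ch$ for every $h>0$, and then $\bb(t)-b(t)\to0$.
The suprema are needed in general, because the lifetime hardly feels very short dips of the boundary; see Section \ref{sec:ex}.
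\end{Rem}

\begin{Thm}\label{thm:main}
Let $0<r\le\Gamma(c)$.
For every boundary and every initial distribution, any two of the conditions \textup{(L)}, \textup{(B)} and \textup{(I)} imply the third.
When they hold, we have the weak convergence
\begin{align}
\bP[X_t-\bb(t)\in dx\mid\tau>t]\xrightarrow[t\to\infty]{}\nu_{c,r}(dx).\label{conv}
\end{align}
Conversely, if \textup{(L)} holds and \eqref{conv} holds with some function in place of $\bb$, then \textup{(I)} holds.
\end{Thm}

The next two corollaries are special cases.
The first says that, from a point, no boundary with a stabilizing killing rate can select anything but a minimal distribution.

\begin{Cor}\label{cor:point}
Let $X_0$ be bounded above, and let $r=\Gamma(c)>0$.
Then \textup{(L)} and \textup{(B)} are equivalent, and each implies \eqref{conv} with the minimal distribution as the limit.
\end{Cor}

\begin{Cor}\label{cor:FBP}
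Suppose that $\tau$ is exponential with rate $r$, and let $c_*$ solve $\Gamma(c_*)=r$.
For $c\ge c_*$, the distribution of $X_t$ given $\tau>t$ converges to $\nu_{c,r}$ after a suitable centring if and only if \textup{(I)} holds.
For $c=c_*$ this condition reads
\begin{align}
\int\e^{\alpha x}\mu(dx)<\infty\quad\text{for all }0<\alpha<\theta(c_*,r).
\end{align}
In the case of convergence, the boundary satisfies \textup{(B)} and $\bb$ is a suitable centring.
\end{Cor}

\begin{Rem}
Corollary \ref{cor:FBP} carries the convergence criterion of \cite{BPT} from Brownian motion to L\'evy processes, at all speeds.
By \eqref{scale}, the distributions of \cite{Y} are thus the attractors of \eqref{FBP} when there are no negative jumps.
We do not know an earlier proof of the equivalence in Corollary \ref{cor:point}, even for Brownian motion.
On the other hand, \cite{BPT} also locates the Brownian boundary up to $o(1)$, which we do not attempt here.
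\end{Rem}

The main tool is an inequality between the killed distribution and its own translate in space and time (Proposition \ref{prop:ratio}).
It is modelled on the ratio limit theorems for free random walks of Chung and Erd\H{o}s \cite{CE} and Stone \cite{St}.
We prove it by a Hellinger-type estimate that needs no information on the killing other than a comparison principle.

\subsection*{Outline of the paper}

Section \ref{sec:pre} fixes notation and collects standard facts.
Section \ref{sec:proof} contains the proofs of Proposition \ref{prop:QSD} and Theorem \ref{thm:main}.
Examples are given in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

Replacing $X_t$ by $X_t-ct$ and $b(t)$ by $b(t)-ct$, we assume in Sections \ref{sec:pre} and \ref{sec:proof} that $c=0$.
Let $\theta_*$ be the minimizer of $\kappa$ on $[0,\infty)$.
Then $\theta\le\theta_*$, with equality exactly when $r=\Gamma(0)$. Moreover
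\[
\kappa(\theta)=-r,\qquad -r<\kappa(\alpha)<0\quad(0<\alpha<\theta).
\]
We write
\begin{gather*}
p_t(x):=\bP[X_t>x,\ \tau>t],\qquad F_t:=p_t/S(t),\qquad u_t:=\e^{rt}p_t,\\
\Lambda(t):=\e^{rt}S(t),\qquad m(t):=\inf\{x\mid F_t(x)\le1/2\},\qquad P_tg(x):=\bE[g(x-\xi_t)].
\end{gather*}
The functions $p_t$ are non-increasing and right-continuous.
By upper semicontinuity,
\[
\{\tau>t\}=\{X_s>b(s)\text{ for }0<s\le t\},\qquad X_\tau\le b(\tau)\ \text{ on }\{0<\tau<\infty\}.
\]
Hence $F_t=1$ on $(-\infty,b(t)]$ and $b(t)\le m(t)$.
Since $S>0$, the function $b$ is bounded above on bounded sets.

Condition (L) means $\Lambda(t+h)/\Lambda(t)\to1$.
This convergence is locally uniform in $h$, and it gives $\Lambda(t)=\e^{o(t)}$.

Condition (B) means the following. For all $T,\eta,\delta>0$ and all large $t$, we have $b\le\bb(t)+\delta$ on $[t-T,t+T]$, and each subinterval of length $\eta$ contains a time at which $b>\bb(t)-\delta$.
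In particular $\bb(t+h)-\bb(t)\to0$ locally uniformly in $h$, and $\bb(t)=o(t)$.

Condition (I) implies
\begin{align}
\limsup_{x\to\infty}x^{-1}\log\mu(x,\infty)\le-\theta.\label{I0}
\end{align}
Under \eqref{I0}, for each $\alpha\in(0,\theta)$ there is $C_\alpha$ such that
\begin{align}
\bP[X_t>x]\le C_\alpha\e^{-\alpha x+\kappa(\alpha)t}\quad(t\ge0,\ x\in\bR).\label{upper}
\end{align}

We denote by $\tP$ the Esscher transform with density $\e^{\theta\xi_t+rt}$ up to time $t$.
It satisfies $\tE[\e^{-\theta\xi_t}]=\e^{rt}$ and $\tE[\xi_1]=\kappa'(\theta-)\le0$.
Hence the random walk $(-\xi_n)$ exceeds every level $\tP$-a.s.

\subsection{Two lower bounds}

\begin{Lem}\label{lem:path}
For $v\in\bR$ and $\eps>0$ there is $C>0$ such that
\[
\bP[\xi_s\ge vs-C\text{ for all }s\le t]\ge C^{-1}\e^{-(\Gamma(v)+\eps)t}\quad(t>0).
\]
\end{Lem}

\begin{proof}
Cram\'er's theorem \cite[Corollary 2.2.19]{DZ} states that $n^{-1}\log\bP[\xi_n\ge vn]\to-\Gamma(v)$.
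Choose $n$ with $\bP[\xi_n\ge vn]>\e^{-(\Gamma(v)+\eps)n}$.
For large $C$, this inequality persists if we also require $\xi_s\ge vs-C$ on $[0,n]$.
Now concatenate $\lceil t/n\rceil$ independent blocks.
\end{proof}

We will use this lemma together with the identity
\begin{align}
\alpha|v|+\Gamma(v)=-\kappa(\alpha)\qquad\text{for }0<\alpha<\theta_*,\quad v=\kappa'(\alpha)<0.\label{legendre}
\end{align}

\begin{Lem}\label{lem:high}
There is $t_0>0$ such that $p_{t_0}(x)>0$ for every $x$.
\end{Lem}

\begin{proof}
Take $y>b(1)$ with $p_1(y)>0$.
Choose $\delta,\eta>0$ such that $b<y-\delta$ on $[1,1+\eta]$ and $\bP[\inf_{s\le\eta}\xi_s\ge-\delta]>0$.
The events $\{\inf_{s\le\eta}\xi_s\ge-\delta\}$ and $\{\xi_\eta>x-y\}$ are increasing in the increments of $\xi$.
They are therefore positively correlated, by Harris' inequality on dyadic grids and a passage to the limit.
Both have positive probability, so $t_0=1+\eta$ works.
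\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Exponential rates}

On the exponential scale, the relation between the three conditions is a matter of large deviations.

\begin{Lem}\label{lem:lower}
Suppose $\limsup_{t\to\infty}b(t)/t\le0$.
\begin{enumerate}
\item[\textup{(i)}] We have $\liminf_{t\to\infty}t^{-1}\log p_t(0)\ge-\Gamma(0)$. Under \textup{(I)}, this lower limit is at least $-r$.
\item[\textup{(ii)}] If \eqref{I0} fails, then $\limsup_{t\to\infty}t^{-1}\log S(t)>-r$.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix $\eps>0$, and $C_1>0$ such that $b(s)<\eps s+C_1$ for all $s>0$.
Apply Lemma \ref{lem:path} with $v=\eps$ after the time $t_0$ of Lemma \ref{lem:high}, on the event $\{\tau>t_0,\ X_{t_0}>\eps t_0+C_1+C\}$.
This gives $p_t(0)\ge\mathrm{const}\cdot\e^{-(\Gamma(\eps)+\eps)t}$.
The first claim of (i) follows, and so does the second when $r=\Gamma(0)$.

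Next let $0<\alpha<\theta_*$ and $v=\kappa'(\alpha)$, and put $x=(|v|+\eps)t+C_1+C$.
If $X_0>x$ and $\xi_s\ge vs-C$ for $s\le t$, then $X>\eps t+C_1$ on $[0,t]$.
By Lemma \ref{lem:path} and \eqref{legendre},
\[
p_t(0)\ge\mathrm{const}\cdot\e^{\alpha x}\mu(x,\infty)\,\e^{(\kappa(\alpha)-(1+\alpha)\eps)t}.
\]
If $r<\Gamma(0)$ and (I) holds, take $\alpha=\theta$ to finish (i).
If \eqref{I0} fails, there is $\alpha\in(0,\theta)$ with $\e^{\alpha x}\mu(x,\infty)\ge1$ for arbitrarily large $x$.
Since $\kappa(\alpha)>-r$, we obtain (ii).
\end{proof}

\begin{Lem}\label{lem:nec}
Assume \textup{(L)} and $\limsup_{t\to\infty}b(t)/t\le0$.
Suppose there are times $s_k\in[k,k+1]$ with $\liminf_k m(s_k)/k\ge0$.
Then \textup{(I)} holds.
In particular, \textup{(L)} and \textup{(B)} imply \textup{(I)}.
\end{Lem}

\begin{proof}
Lemma \ref{lem:lower} (ii) gives \eqref{I0}, so we may assume $r<\Gamma(0)$.
If (I) fails, there are $\delta>0$ and $x_n\to\infty$ with $\mu(x_n,\infty)\le\e^{-\theta(1+3\delta)x_n}$.
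Put $v=\kappa'(\theta)<0$ and $t=s_k$, where $k=\lfloor(1+\delta)x_n/|v|\rfloor$.
With $y:=m(t)\wedge0-1=o(t)$, we have
\[
S(t)/2\le\bP[X_t>y]=\bE[\mu(y-\xi_t,\infty)].
\]
Fix a small $\delta'>0$.
On $\{|\xi_t-vt|\le\delta't\}$, the point $z=y-\xi_t$ lies in $[x_n,(1+2\delta)x_n]$ for large $n$, so that $\mu(z,\infty)\le\e^{-\theta\delta x_n-\theta z}$.
This event therefore contributes at most $\e^{-\theta\delta x_n-\theta y-rt}$.
By \eqref{upper} at time $0$ and Chebyshev's inequality, its complement contributes at most
\[
C_\alpha\e^{-\alpha y}\sum_{\pm}\exp\{t(\kappa(\alpha\pm\eta)\mp\eta v-\eta\delta')\}\qquad(0<\eta<\alpha<\theta).
\]
Choose $\eta$ small and then $\alpha$ close to $\theta$.
Both coefficients of $t$ are then less than $-r$.
This contradicts $S(t)=\e^{-rt+o(t)}$.
The last assertion follows from $m\ge b$.
\end{proof}

\subsection{Comparison through the lifetime}

We show that $p_t$ can be recovered from $S$ by alternating free motion and truncation.
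This scheme goes back to the barriers of \cite{DFPS} and to the approximations used in \cite{KS}.
For $0<s<t$ and a partition $s=s_0<\dots<s_n=t$, define
\begin{align}
g_0:=p_s,\qquad g_j:=S(s_j)\wedge P_{s_j-s_{j-1}}g_{j-1}.\label{scheme}
\end{align}

\begin{Lem}\label{lem:scheme}
Along some sequence of partitions, $g_n\to p_t$ at all continuity points of $p_t$.
Consequently
\begin{align}
p_t\ge P_{t-s}\bigl(p_s\wedge S(t)\bigr).\label{spread}
\end{align}
\end{Lem}

\begin{proof}
Put $e_j:=S(s_j)\wedge P_{s_j-s_{j-1}}p_{s_{j-1}}-p_{s_j}$.
It vanishes on $(-\infty,b(s_j)]$, and hence
\[
0\le e_j(x)\le\bP[b(s_j)<x<X_{s_j},\ s_{j-1}<\tau\le s_j].
\]
By induction, $0\le g_j-p_{s_j}\le P_{s_j-s_{j-1}}(g_{j-1}-p_{s_{j-1}})+e_j$.
The operators $P_h$ contract the norm $\|g\|:=\int\theta\e^{\theta x}|g(x)|dx$.

Let $G:=\e^{\theta b}$, which is bounded on $[s,t]$, and let $\tau'$ be the first partition point with $\tau'\ge\tau$.
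Since $X_\tau\le b(\tau)$,
\begin{align*}
\|g_n-p_t\|&\le\bE[(\e^{\theta X_{\tau'}}-G(\tau'))_+,\ s<\tau\le t]\\
&\le\bE[G(\tau)(\e^{\theta(X_{\tau'}-X_\tau)}-1)_++(G(\tau)-G(\tau'))_+,\ s<\tau\le t].
\end{align*}
The first term tends to $0$ with the mesh, by the strong Markov property and because $\bE[(\e^{\theta\xi_h}-1)_+]\to0$ as $h\to0$.

For the second term, Lusin's theorem gives a compact set $A\subset[s,t]$ on which $G$ is continuous, with $\bP[\tau\in[s,t]\setminus A]$ as small as we wish.
Take a fine grid, and add to it the largest point of $A$ in each closed cell that meets $A$.
Then $\tau\in A$ implies $\tau'\in A$, so the second term is arbitrarily small as well.
Since $g_n$ and $p_t$ are monotone, convergence in norm gives convergence at continuity points.

Finally, $g_j\ge P_{s_j-s}(p_s\wedge S(t))$ by induction.
This yields \eqref{spread} at continuity points, and then everywhere by right-continuity.
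\end{proof}

For $s$ and $s+1$, inequality \eqref{spread} gives
\begin{align}
F_{s+1}(x+y)\ge\bP[\xi_1\ge y]\,\min\Bigl(\frac{S(s)}{S(s+1)}F_s(x),\,1\Bigr).\label{onestep}
\end{align}

In the next lemma, $(p',S')$ belongs to the same L\'evy process, with any initial distribution and any boundary.
We allow it to be translated in space and time and multiplied by a positive constant; Lemma \ref{lem:scheme} is unaffected by these operations.

\begin{Lem}\label{lem:comp}
Let $\lambda>0$ and suppose $S'\ge\lambda S$ on $[s,t]$.
For each continuity point $x$ of $p'_t$ there is a random variable $K\in[0,1]$ such that
\begin{align*}
p_t(x)&=\bE[Kp_s(x-\xi_{t-s})],\\
(\lambda p_t-p_t')(x)&\le\bE[K(\lambda p_s-p'_s)_+(x-\xi_{t-s})].
\end{align*}
\end{Lem}

\begin{proof}
For a partition, put $k_j:=p_{s_j}/P_{s_j-s_{j-1}}p_{s_{j-1}}\in[0,1]$, with $0/0:=0$, and $L_jg:=k_jP_{s_j-s_{j-1}}g$.
Then $L_j\cdots L_1p_s=p_{s_j}$, and
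\[
L_n\cdots L_1g(x)=\bE[K_ng(x-\xi_{t-s})],\qquad K_n:=\prod_{j=1}^nk_j(x-\xi_{t-s_j}).
\]
Let $g=\lambda p_s\wedge p'_s$.
Since $L_j\cdots L_1g\le\lambda p_{s_j}\le S'(s_j)$, induction gives $L_j\cdots L_1g\le g_j'$, where $g'_j$ is the scheme \eqref{scheme} for $(p',S')$.
Hence
\[
\lambda p_t-g_n'\le L_n\cdots L_1(\lambda p_s-p_s')_+ .
\]
Take the partitions of Lemma \ref{lem:scheme} for $p'$, and let $K$ be a weak limit point of $K_n$ in $L^2(\bP)$.
\end{proof}

\subsection{A ratio inequality}

The following proposition is the core of the proof.
Its idea is a dichotomy.
Either the solution is locally far from the exponential $\e^{-\theta x}$, which costs a definite factor in a Hellinger integral, or it is close to it, and then the desired inequality already holds nearby.

\begin{Prop}\label{prop:ratio}
Assume \eqref{I0}.
Let $h\in\bR$, $a\ge0$ and $0<\lambda<\e^{-\theta a}$, and put
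\[
d_t(x):=(\lambda u_t(x)-u_{t+h}(x+a))_+\quad(t>|h|).
\]
There exist $t_1,t_2>0$, $\alpha\in(0,\theta)$ and $\rho\in(0,1)$ with the following property.
Let $D(t)$ be the smallest constant such that
\[
d_t(x)\le D(t)\,u_t(x)^{1/2}\e^{-\alpha x/2}\quad(x\in\bR).
\]
Then $D$ is bounded on bounded sets.
Moreover, let $t>|h|+t_1\vee t_2$ and $\eps\ge0$.
Suppose that for $i=1,2$ and all $x$ outside a countable set there are random variables $K\in[0,1]$ and $Z\ge x-\xi_{t_i}$ with
\begin{align}
\e^{rt_i}\bE[Ku_{t-t_i}(Z)]&\le u_t(x),\label{C1}\\
d_t(x)&\le\e^{rt_i}\bE[Kd_{t-t_i}(Z)]+\eps\,u_t(x)^{1/2}\e^{-\alpha x/2}.\label{C2}
\end{align}
Then
\begin{align}
D(t)\le\rho\max_{i=1,2}D(t-t_i)+\eps.\label{rec}
\end{align}
\end{Prop}

\begin{proof}
\textit{Step 1: the constants.}
Choose $\delta\in(0,1)$ so small that
\begin{align}
\Bigl(\frac{1-\delta}{1+\delta}\Bigr)^2\e^{-\theta(a+3\delta)}\ge\lambda,\qquad \e^{-\theta\delta}\le1-\delta^2.\label{delta}
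\end{align}
We claim that there are $t_1,t_2>0$ with $t_1-t_2=h$, and open sets $A_1,A_2$, such that
\begin{align}
q:=\min_i\tP[\xi_{t_i}\in A_i]>0,\qquad A_1-A_2\subset(a+\delta,a+2\delta).\label{sets}
\end{align}Indeed, as $\xi_1$ is non-lattice, the differences of points of its support generate a dense subgroup of $\bR$.
Each element of this subgroup is a difference of two points of the support of $\xi_n$ for some $n\ge1$.
Add a fixed point of the support of $\xi_{|h|}$ to the first of these two points if $h\ge0$, and to the second if $h<0$.
For a suitable element of the subgroup, small neighbourhoods of the two resulting points satisfy \eqref{sets}.

Take $\gamma\in(0,\theta/2)$ so small that
\[
\rho:=1-\frac{\delta^2q}{2}+\frac{2\gamma}{\theta}\e^{r(t_1\vee t_2)/2}<1,
\]
and put $\alpha:=\theta-2\gamma$.
Since $d_t\le u_t$, the boundedness of $D$ on bounded sets follows from \eqref{upper}.

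\textit{Step 2: change of measure.}
Fix an admissible $x$ with $u_t(x)>0$.
For $i=1,2$, with the corresponding $K$ and $Z$, put
\[
\zeta:=Z-x+\xi_{t_i}\ge0,\qquad K':=K\e^{-\theta\zeta},\qquad R:=\e^{\theta(Z-x)}\frac{u_{t-t_i}(Z)}{u_t(x)},
\]
and $B:=\{d_{t-t_i}(Z)>0\}$.
For $g\ge0$ we have $\e^{rt_i}\bE[Kg(Z)]=\tE[K'\e^{\theta(Z-x)}g(Z)]$.
Thus \eqref{C1} reads $\tE[K'R]\le1$, and \eqref{C2} gives
\begin{align}
\frac{d_t(x)}{u_t(x)^{1/2}\e^{-\alpha x/2}}\le D(t-t_i)\,\tE[K'\sqrt R\,\e^{\gamma(Z-x)},B]+\eps.\label{hell}
\end{align}
By convexity, $(\e^{\gamma y}-1)_+\le(2\gamma/\theta)\e^{\theta y/2}$.
Also $K'\e^{\theta(Z-x)}\le\e^{-\theta\xi_{t_i}}$.
The Cauchy--Schwarz inequality therefore yields
\begin{align}
\tE[K'\sqrt R\,\e^{\gamma(Z-x)},B]\le\tE[K'\sqrt R,B]+\frac{2\gamma}{\theta}\e^{rt_i/2}.\label{pert}
\end{align}
Next, observe that
\[
\frac{1+K'R}{2}-K'\sqrt R=\frac{1-K'}{2}+\frac{K'(1-\sqrt R)^2}{2}.
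\]
Hence $(1+K'R)/2-K'\sqrt R\,1_B$ is non-negative, and it is at least $\delta^2/2$ outside the event
\[
N_i:=B\cap\{K'>1-\delta^2\}\cap\{|\sqrt R-1|<\delta\}.
\]
It follows that
\begin{align}
\tE[K'\sqrt R,B]\le1-\frac{\delta^2}{2}\tP[N_i^c].\label{defect}
\end{align}

\textit{Step 3: the dichotomy.}
We show that $N_i\cap\{\xi_{t_i}\in A_i\}$ is empty for at least one $i$.
Otherwise, let $z_i$ be a value of $Z$ on this event, for $i=1,2$.
On $N_i$ we have $0\le\zeta<\delta$ by \eqref{delta}, so \eqref{sets} gives $a<z_2-z_1<a+3\delta$.
By monotonicity, the bounds on $R$, and \eqref{delta},
\begin{align*}
u_{t-t_1+h}(z_1+a)\ge u_{t-t_2}(z_2)&\ge\Bigl(\frac{1-\delta}{1+\delta}\Bigr)^2\e^{-\theta(z_2-z_1)}u_{t-t_1}(z_1)\\
&\ge\lambda u_{t-t_1}(z_1).
\end{align*}
Thus $d_{t-t_1}(z_1)=0$, contrary to the definition of $N_1$.

For one $i$ we therefore have $\tP[N_i^c]\ge q$.
By \eqref{hell}, \eqref{pert} and \eqref{defect}, the left-hand side of \eqref{hell} is at most the right-hand side of \eqref{rec}.
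The bound extends to all $x$ by right-continuity.
\end{proof}

\begin{Cor}\label{cor:ratio}
Assume \eqref{I0} and $\liminf_{t\to\infty}t^{-1}\log\Lambda(t)\ge0$.
Let $a\ge0$, and suppose either that $h=0$, or that \textup{(L)} holds and $h\in\bR$.
Then for every function $x(t)=o(t)$,
\[
\liminf_{t\to\infty}\bigl(F_{t+h}(x(t)+a)-\e^{-\theta a}F_t(x(t))\bigr)\ge0 .
\]
\end{Cor}

\begin{proof}
Let $0<\lambda<\e^{-\theta a}$.
In both cases $\Lambda(t+h)/\Lambda(t)\to1>\lambda$.
So Lemma \ref{lem:comp} applies at large times to $p'_t(x)=\e^{rh}p_{t+h}(x+a)$.
It gives \eqref{C1} and \eqref{C2} with $Z=x-\xi_{t_i}$ and $\eps=0$.
By \eqref{rec}, $D(t)$ decays exponentially.
Hence
\[
\lambda F_t(x)-\frac{\Lambda(t+h)}{\Lambda(t)}F_{t+h}(x+a)\le D(t)\Lambda(t)^{-1/2}\e^{-\alpha x/2},
\]
and the right-hand side tends to $0$ at $x=x(t)$.
Now let $\lambda\uparrow\e^{-\theta a}$.
\end{proof}

\subsection{Uniqueness of the limit}

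As for fixed points of the smoothing transform \cite{ABM}, we derive uniqueness from the slow variation of the tail.

\begin{Lem}\label{lem:slow}
Let $\nu$ be a quasi-stationary distribution with rate $r$, and put $U(x):=\nu(x,\infty)$ and $w(x):=\e^{\theta x}U(x)$.
Then $w$ is positive, continuous and non-decreasing, and $w(x+y)/w(x)\to1$ as $x\to\infty$, locally uniformly in $y$.
The support of $\nu$ is $[0,\infty)$.
\end{Lem}

\begin{proof}
With $\mu=\nu$ and $b=0$, conditions (L) and (B) hold, and hence so does (I) by Lemma \ref{lem:nec}.
Since $F_t=U$, Corollary \ref{cor:ratio} gives $U(x+a)\ge\e^{-\theta a}U(x)$ for $a\ge0$.
Thus $1\le w(x+a)/w(x)\le\e^{\theta a}$, which proves the first three properties.

Any sequence tending to $\infty$ has a subsequence $(x_n)$ along which $w(x_n+\cdot)/w(x_n)$ converges locally uniformly to a non-decreasing function $W$.
By \eqref{spread},
\[
w(x)\ge\tE[w(x-\xi_1),\ U(x-\xi_1)\le\e^{-r}].
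\]
Fatou's lemma gives $W(x)\ge\tE[W(x-\xi_1)]$.
Stopping the walk $x-\xi_n$ when it first exceeds $z>x$, we obtain $W(x)\ge W(z)$.
Hence $W\equiv1$.

Let $\mathbf e$ be an independent exponential time with mean $1$, and put $I:=\inf_{s\le\mathbf e}\xi_s$.
By the Wiener--Hopf factorization \cite[Chapter VI]{Be}, the variable $J:=\xi_{\mathbf e}-I$ is independent of $I$ and has the law of $\sup_{s\le\mathbf e}\xi_s$.
In particular $0$ belongs to the support of $J$.
For Borel sets $A$ we have
\[
\nu(A)\ge\bP_\nu[X_0+I>0,\ X_0+I+J\in A].
\]
Since $\kappa(\theta)<0$, the support of $I$ contains a point $-i<0$.
Therefore $z\in\operatorname{supp}\nu$ and $z>i$ imply $z-i\in\operatorname{supp}\nu$.
Given $x,\delta>0$, the support meets $[x+ki,x+ki+\delta]$ for large $k$, because $U(y+\delta)/U(y)\to\e^{-\theta\delta}$.
Descending $k$ times, we see that it meets $[x,x+\delta]$.
\end{proof}

\begin{Lem}\label{lem:unique}
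There is at most one quasi-stationary distribution with rate $r$.
\end{Lem}

\begin{proof}
Let $U$ and $V$ be translates of the tails of two such distributions, and let $w(x)=\e^{\theta x}U(x)$.
We claim that
\begin{align}
\liminf_{x\to\infty}U(x)/V(x)\le1\quad\Longrightarrow\quad U\le V.\label{order}
\end{align}

Under $\tP$, let $Z_n:=x-\xi_n$ and $\sigma:=\inf\{n\mid Z_n>z\}<\infty$, where $x\le z$.
We first bound the overshoot.
Choose $M>1$ and $\beta>0$ with $\tE[\e^{-\theta\xi_1}\wedge M]\ge1+\beta$.
The function $f(y):=\e^{\theta(y-z)}\wedge M$ satisfies $\tE[f(y-\xi_1)]\ge(1+\beta)f(y)$ for $y\le z$.
Hence $\sum_n\tE[\e^{\theta(Z_n-z)},n<\sigma]\le M/\beta$.
Applying Chebyshev's inequality to the last step, we get
\begin{align}
\tP[Z_\sigma>z+y]\le(M/\beta)\,\e^{r}\e^{-\theta y}\quad(y\ge0).\label{over}
\end{align}

For $\lambda\in(0,1]$, put $g_\lambda(x):=\e^{\theta x}(\lambda U(x)-V(x))_+\le w(x)$.
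Lemma \ref{lem:comp} gives $g_\lambda(x)\le\tE[g_\lambda(x-\xi_1)]$.
As $g_\lambda\le w(z)$ on $(-\infty,z]$, it follows that
\begin{align}
g_\lambda(x)\le\tE[g_\lambda(Z_\sigma)]\quad(x\le z).\label{stop}
\end{align}
By Lemma \ref{lem:slow}, $w(x+y)\le C\e^{\theta y/4}w(x)$ for $x,y\ge0$.

Suppose that $\lambda U\le V$ on $(z,z+L]$, where $z\ge0$.
For $x\in[z-2L,z]\cap[0,\infty)$, inequalities \eqref{over} and \eqref{stop} give
\[
g_\lambda(x)\le C'\e^{-3\theta L/4}w(z)\le C_0\e^{-\theta L/4}w(x),
\]
with $C_0$ independent of $z$, $L$ and $\lambda$.
That is, $(\lambda-C_0\e^{-\theta L/4})U\le V$ on this set.
Repeating the argument with intervals of lengths $2L,4L,\dots$, we obtain for large $L$
\[
\Bigl(\lambda-C_0\sum_{k\ge0}\e^{-\theta2^kL/4}\Bigr)U\le V\quad\text{on }[0,z].
\]
Under the hypothesis of \eqref{order}, Lemma \ref{lem:slow} shows that for any $\lambda<1$ and $L$ there are arbitrarily large $z$ with $\lambda U\le V$ on $(z,z+L]$.
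Letting $z\to\infty$, $L\to\infty$ and $\lambda\to1$, we get $U\le V$ on $[0,\infty)$.
Then \eqref{stop} with $z=0$ and $\lambda=1$ completes the proof of \eqref{order}.

By \eqref{order} and symmetry, $U$ and $V$ are always ordered.
Let $U_1,U_2$ be the untranslated tails, and let $a>0$.
We have $U_1(a)<1=U_2(0)$ by Lemma \ref{lem:slow}, so the order must be $U_1(\cdot+a)\le U_2$.
Letting $a\to0$ and exchanging the indices, we get $U_1=U_2$.
\end{proof}

\subsection{From the lifetime to the boundary}

\begin{Prop}\label{prop:LtoB}
Assume \textup{(L)} and \textup{(I)}.
Then a quasi-stationary distribution with rate $r$ exists, and \textup{(B)} and \eqref{conv} hold.
\end{Prop}

\begin{proof}
\textit{Step 1: $m(t)=o(t)$.}
From $S(t)/2\le\bP[X_t>m(t)-1]$ and \eqref{upper} we get $\limsup m(t)/t\le(\kappa(\alpha)+r)/\alpha$, and this tends to $0$ as $\alpha\uparrow\theta$.
Since $b\le m$, Lemma \ref{lem:lower} (i) gives $F_t(0)\ge\e^{-o(t)}$.

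Choose $y<0$ with $\bP[\xi_1\ge y]\ge\max(3/4,\e^{-r/2})$.
By \eqref{onestep} and (L), for large $s$,
\[
F_{s+1}(x+y)\ge\min(\e^{r/4}F_s(x),\,3/4).
\]
For $\eps\in(0,1)$, apply this $k=\lceil\eps t\rceil$ times, starting from time $t-k$ and $x=0$.
It gives $F_t(ky)\ge3/4$ for large $t$.
Hence $\liminf m(t)/t\ge\eps y$, and $\eps$ is arbitrary.

\textit{Step 2: limit points.}
Let $t_n\to\infty$ and $m_n:=m(t_n)$.
By Helly's theorem, we may pass to a subsequence along which $F_{t_n}(m_n+\cdot)$ converges pointwise to a function $V$.
Corollary \ref{cor:ratio} with $h=0$ gives $V(x+a)\ge\e^{-\theta a}V(x)$.
So $V$ is continuous and $V(0)=1/2$.
The same corollary with $a=0$, applied to $h$ and $-h$, gives
\begin{align}
F_{t_n+h}(m_n+x)\to V(x)\quad(h\ge0,\ x\in\bR).\label{stat}
\end{align}
From \eqref{onestep} we now have $V(x+y)\ge\bP[\xi_1\ge y]\min(\e^rV(x),1)$.
Letting $x\to\pm\infty$ and then $y\to-\infty$, we see that $V(\pm\infty)\in\{0,1\}$.
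Thus $V$ is the tail of an atomless probability distribution $\pi$, and \eqref{stat} is uniform in $x$.
Put $\ell:=\inf\operatorname{supp}\pi\ge-\infty$.

\textit{Step 3: an upper bound for the boundary.}
We show that for every $T>0$,
\begin{align}
\limsup_{n\to\infty}\sup_{0\le h\le T}(b(t_n+h)-m_n)\le\ell.\label{bup}
\end{align}
Otherwise, along a subsequence, $b(t_n+h_n)-m_n\ge z+\delta$ for some $z>\ell$, $\delta>0$ and $h_n\to h$.
For $\eta>0$, the Markov property at time $t_n+h_n$ gives, for large $n$,
\[
\bP[X_{t_n+h+\eta}\le m_n+z,\ \tau>t_n+h+\eta]\le S(t_n)\,\bP\Bigl[\inf_{s\le2\eta}\xi_s\le-\delta\Bigr].
\]
Divide by $S(t_n+h+\eta)$, and let $n\to\infty$ and then $\eta\to0$.
We obtain $\pi(-\infty,z]=0$, a contradiction.

\textit{Step 4: identification.}
Write $\underline X_h:=\inf_{s\le h}X_s$.
By \eqref{bup}, \eqref{stat}, (L) and the Markov property at $t_n$, for every $\ell'>\ell$,
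\[
\e^{-rh}V(x)\ge\bP_\pi[X_h>x,\ \underline X_h>\ell'].
\]
In passing to the limit here and below, note that for given increments the event restricts the starting point to a half-line, so uniform convergence of the tails suffices.
If $\ell=-\infty$, letting $x,\ell'\to-\infty$ gives $\e^{-rh}\ge1$. Hence $\ell$ is finite.

In the other direction, \eqref{stat} shows that at any fixed time $t_n+s$ the survivors below $m_n+\ell$ have mass $o(S(t_n))$.
For every finite set $A\subset[0,h]$ we therefore have
\[
\e^{-rh}V(x)\le\bP_\pi[X_h>x,\ X_s\ge\ell\text{ for }s\in A].
\]
Let $A$ increase to a dense set containing $h$, and let $\ell'\downarrow\ell$.
Since $\pi$ has no atoms, $\bP_\pi[\underline X_h=\ell]=0$, and we conclude that
\begin{align}
\bP_\pi[X_h>x,\ \underline X_h>\ell]=\e^{-rh}V(x).\label{isQSD}
\end{align}
So the translate of $\pi$ by $-\ell$ is a quasi-stationary distribution with rate $r$.
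By Lemma \ref{lem:unique}, it does not depend on the subsequence; it is $\nu_{0,r}$.

\textit{Step 5: a lower bound for the boundary.}
Let $h=h_2-h_1>0$ and $\delta>0$.
Suppose that $b\le m_n+\ell-\delta$ on $[t_n+h_1,t_n+h_2]$ along a subsequence.
By \eqref{stat} at time $t_n+h_1$, (L) and \eqref{isQSD},
\[
\e^{-rh}\ge\bP_\pi[\underline X_h>\ell-\delta]>\bP_\pi[\underline X_h>\ell]=\e^{-rh}.
\]
The strict inequality holds because $\pi$ has support $[\ell,\infty)$ and $\bP[\inf_{s\le h}\xi_s<0]>0$.
This is absurd.
Together with \eqref{bup}, we obtain
\[
\sup_{h_1\le h\le h_2}b(t_n+h)-m_n\to\ell\quad(0\le h_1<h_2),
\]
and in particular $\bb(t_n)-m_n\to\ell$.
Every sequence $t_n\to\infty$ has a subsequence with these properties, so (B) and \eqref{conv} follow.
\end{proof}

\subsection{From the boundary to the lifetime}

Here Lemma \ref{lem:comp} is not available for $h\ne0$.
We compare the boundaries instead, and control the error caused by their dips.

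\begin{Prop}\label{prop:BtoL}
Conditions \textup{(B)} and \textup{(I)} imply \textup{(L)}.
\end{Prop}

\begin{proof}
\textit{Step 1: a one-sided bound.}
We show that for every $\eps>0$ there is $C_\eps$ with
\begin{align}
\Lambda(s)\le C_\eps\e^{\eps(t-s)}\Lambda(t)\quad(0<s\le t).\label{oneside}
\end{align}
By Lemma \ref{lem:lower} (i), Corollary \ref{cor:ratio} applies with $h=0$.
Call $t$ \textit{good} if $b(t)\ge\bb(t)-1$.
By (B), every unit interval far enough to the right contains a good time.
For each $a>0$ and all large good $t$, the corollary gives $F_t(\bb(t)-1+a)\ge\e^{-\theta a}/2$.

Put $v=0$ if $r=\Gamma(0)$, and $v=\kappa'(\theta)$ otherwise.
In both cases $\theta|v|+\Gamma(v)=r$.
Take $C$ from Lemma \ref{lem:path} for $v$ and $\eps/2$, and let $a=|v|k+C+2$, where $k>0$.
For large $t$ we have $b\le\bb(t)+1$ on $[t,t+k]$.
Hence, for large good $t$,
\[
S(t+k)\ge C'\e^{-(r+\eps/2)k}S(t),
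\]
with $C'>0$ independent of $k$.
Since $S$ is non-increasing, the same holds for all large $t$, with a smaller $C'$ that is still independent of $k$.
For a suitable fixed $k$ we thus have $\Lambda(t+k)\ge\e^{-\eps k}\Lambda(t)$ for all large $t$.
Iterating, and using $\Lambda(t+h)\le\e^{rh}\Lambda(t)$ for $h\ge0$, we obtain \eqref{oneside}.

\textit{Step 2: comparison of the boundaries.}
Fix $h\in\bR$, $a>0$ and $0<\lambda<\e^{-\theta a}$, and take $t_1,t_2,\alpha,\rho$ from Proposition \ref{prop:ratio}.
For $i=1,2$ and large $t$, put
\[
s:=t-t_i,\qquad z:=\bb(t)-a/2,\qquad Z:=(x-\xi_{t_i})\vee\Bigl(z-\inf_{s'\le t_i}\xi_{s'}\Bigr).
\]
By (B), $b(\cdot+h)-a\le z$ on $[s,t]$. Therefore
\begin{align}
u_{t+h}(x+a)\ge\e^{rt_i}\bE[u_{s+h}(Z+a)].\label{vlow}
\end{align}
Let $\Omega_t:=\{\tau>t,\ \inf_{[s,t]}X\le z\}$.
Write $u_t=u'+u''$, where $u''(x):=\e^{rt}\bP[X_t>x,\ \Omega_t]$.
Given the increments after time $s$, the event defining $u'(x)$ is contained in $\{\tau>s,\ X_s>Z\}$.
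Hence $u'(x)=\e^{rt_i}\bE[Ku_s(Z)]$ for some $K\in[0,1]$, which gives \eqref{C1}.
Together with \eqref{vlow}, it also gives
\[
d_t(x)\le\e^{rt_i}\bE[Kd_s(Z)]+u''(x).
\]
Since $u''\le(u_tu'')^{1/2}$, Chebyshev's inequality shows that \eqref{C2} holds with $\eps=\eps(t)$, where
\[
\eps(t)^2:=\max_{i=1,2}\e^{rt}\bE[\e^{\alpha X_t},\ \Omega_t].
\]

\textit{Step 3: the error.}
Let $\sigma:=\inf\{s'\ge s\mid X_{s'}<\bb(t)-a/3\}$.
On $\Omega_t$ we have $\sigma\le t$ and $X_\sigma\le\bb(t)-a/3$.
Fix $\eta\in(0,t_i/2)$.
For large $t$, every subinterval of $[s,t]$ of length $\eta$ contains a time at which $b>\bb(t)-a/6$.

On $\Omega_t\cap\{\sigma\le t-\eta\}$, the process must therefore rise by $a/6$ during $[\sigma,\sigma+\eta]$.
On $\Omega_t\cap\{\sigma>t-\eta\}$, it must fall by $a/6$ between a deterministic time in $[t-2\eta,t-\eta]$ and $\sigma$.
By the strong Markov property and $\kappa(\alpha)<0$,
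\[
\frac{\bE[\e^{\alpha X_t},\ \Omega_t]}{S(s)\e^{\alpha\bb(t)}}\le\bE\Bigl[\e^{\alpha\xi_\eta},\ \sup_{s'\le\eta}\xi_{s'}>\frac a6\Bigr]+\bP\Bigl[\inf_{s'\le2\eta}\xi_{s'}<-\frac a6\Bigr].
\]
The right-hand side tends to $0$ with $\eta$.
In view of \eqref{oneside}, this proves
\[
\eps(t)=o(M(t)),\qquad M(t):=\Lambda(t)^{1/2}\e^{\alpha\bb(t)/2}.
\]

\textit{Step 4: conclusion.}
Fix $t_0$ large and put $T=t_1\vee t_2$.
Iterating \eqref{rec} along times $t=t^{(0)}>\dots>t^{(k)}\in[t_0,t_0+T]$, whose gaps lie in $\{t_1,t_2\}$, we get
\[
D(t)\le\rho^kD(t^{(k)})+\sum_{j<k}\rho^j\eps(t^{(j)}).
\]
Choose $\delta>0$ with $\rho\e^{\delta T}<1$.
By \eqref{oneside} and (B), $M(t^{(j)})\le C\e^{\delta Tj}M(t)$, with $C$ independent of $t$ and $j$.
Dominated convergence gives $D(t)=o(M(t))$.
Hence $d_t(\bb(t)-1)=o(\Lambda(t))$, and so
\[
\Lambda(t+h)\ge\lambda\Lambda(t)F_t(\bb(t)-1)-o(\Lambda(t)).
\]
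For $\eta\in(0,1)$ and large $t$, the boundary exceeds $\bb(t)-1/2$ somewhere in $[t-\eta,t]$. Therefore
\[
1-F_t(\bb(t)-1)\le\frac{S(t-1)}{S(t)}\,\bP\Bigl[\inf_{s\le\eta}\xi_s\le-\frac12\Bigr].
\]
By \eqref{oneside} it follows that $F_t(\bb(t)-1)\to1$.
Thus $\liminf\Lambda(t+h)/\Lambda(t)\ge\lambda$.
Here $a>0$ is arbitrary, so $\lambda$ can be taken arbitrarily close to $1$.
Applying this to $h$ and $-h$, we obtain (L).
\end{proof}

We can now assemble the results.

\begin{proof}[Proof of Proposition \ref{prop:QSD}]
Take $b=0$, and let $\mu$ be exponential with parameter $\theta$.
Then (B) and (I) hold, and the existence follows from Propositions \ref{prop:BtoL} and \ref{prop:LtoB}.
Lemmas \ref{lem:slow} and \ref{lem:unique} give the uniqueness, the absence of atoms and the support.
Larger rates are excluded by Lemma \ref{lem:lower} (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
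The three implications and \eqref{conv} are contained in Lemma \ref{lem:nec} and Propositions \ref{prop:LtoB} and \ref{prop:BtoL}.

For the converse, let $U$ be the tail of $\nu_{0,r}$, and suppose that (L) holds and $F_t(a(t)+\cdot)\to U$.
This convergence is uniform, since $U$ is continuous.
On $[t,t+1]$, compare $p$ with the stationary solution
\[
p'_{t+h}:=S(t)\e^{-rh}U(\cdot-a(t)).
\]
By (L), the ratio of their total masses tends to $1$ uniformly on this interval.
Lemma \ref{lem:comp}, applied in both directions, gives
\[
\sup_{0\le h\le1}\,\sup_{x}|F_{t+h}(x)-U(x-a(t))|\to0 .
\]
As $U$ is strictly decreasing on $(0,\infty)$, we get $m(t+h)-m(t)\to0$ uniformly for $h\in[0,1]$.
Hence $m(t)=o(t)$.
Since $b\le m$, Lemma \ref{lem:nec} yields (I).
\end{proof}

\section{Examples}\label{sec:ex}

In the first three examples the process starts from a point and the boundary satisfies (L) with rate $r$.
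We give the speed $c$ that Corollary \ref{cor:point} selects.

\subsection*{Brownian motion}

Here $\Gamma(c)=c^2/2$ for $c>0$.
Any boundary whose killing rate tends to $r$ has the asymptotic speed $c=\sqrt{2r}$, and the limit in \eqref{conv} is $c^2x\e^{-cx}dx$.
The case $S(t)=\e^{-t}$ is the one treated in \cite{BPT}.

\subsection*{Compound Poisson process with exponential jumps}

Let $X$ jump at rate $a$, with jumps that are exponential with parameter $\varrho$.
Then $\kappa(\alpha)=a\alpha/(\varrho-\alpha)$ for $\alpha<\varrho$, and
\[
c=\frac{(\sqrt r+\sqrt a)^2}{\varrho},\qquad\theta=\frac{\varrho\sqrt r}{\sqrt r+\sqrt a}.
\]
By \eqref{scale} and the scale function computed in \cite[Section 4]{Y}, the limit is
\[
\frac rc\,\bigl(1+(\varrho-\theta)x\bigr)\e^{-\theta x}dx .
\]

\subsection*{A lacunary L\'evy measure}

Let $X$ have a Gaussian component and the L\'evy measure
\[
\sum_{k\ge1}k^{-2}x_k^{-1}\e^{-x_k}\delta_{x_k},\qquad x_k=2^{2^k}.
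\]
Then $\kappa(1)$ and $\kappa'(1-)$ are finite, while $\kappa=\infty$ on $(1,\infty)$.
For $r\ge\kappa'(1-)-\kappa(1)$ we have $\theta=1$ and $c=r+\kappa(1)$.
The tail of the Esscher-transformed L\'evy measure is not regularly varying, and the convergence \eqref{conv} holds all the same.

\subsection*{Discretely monitored boundaries}

Let $s_k\uparrow\infty$ with $s_{k+1}-s_k\to0$, and let $f$ be a $C^1$ function with $f'(t)\to c>\bE\xi_1$.
Put $b(s_k)=f(s_k)$, and $b=-\infty$ at all other times.
This boundary satisfies (B), with $\bb(t)-f(t)\to0$.
Hence, from any starting point, (L) holds with $r=\Gamma(c)$, and $X_t-f(t)$ conditioned on survival converges to $\nu_{c,\Gamma(c)}$.
This also shows that (L) does not imply the pointwise convergence of the increments of $b$.

\begin{thebibliography}{99}

\bibitem{ABM} G.~Alsmeyer, J.~D.~Biggins and M.~Meiners.
The functional equation of the smoothing transform.
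\textit{Ann. Probab.} 40 (2012), 2069--2105.

\bibitem{BPT} J.~Berestycki, S.~Penington and O.~Tough.
Convergence and front position for an FKPP-type free boundary problem.
arXiv:2511.23457.

\bibitem{Be} J.~Bertoin.
\textit{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{Br} M.~Bramson.
Convergence of solutions of the Kolmogorov equation to travelling waves.
\textit{Mem. Amer. Math. Soc.} 44 (1983), no.~285.

\bibitem{CE} K.~L.~Chung and P.~Erd\H{o}s.
Probability limit theorems assuming only the first moment I.
\textit{Mem. Amer. Math. Soc.} 6 (1951).

\bibitem{DFPS} A.~De Masi, P.~A.~Ferrari, E.~Presutti and N.~Soprano-Loto.
Hydrodynamics of the $N$-BBM process.
In \textit{Stochastic Dynamics Out of Equilibrium}, Springer, 2019, 523--549.

\bibitem{DZ} A.~Dembo and O.~Zeitouni.
\textit{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.

\bibitem{GJ} P.~Groisman and M.~Jonckheere.
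Front propagation and quasi-stationary distributions for one-dimensional L\'evy processes.
\textit{Electron. Commun. Probab.} 23 (2018), no.~93.

\bibitem{KS} A.~Klump and M.~Savov.
Conditions for existence and uniqueness of the inverse first-passage time problem applicable for L\'evy processes and diffusions.
\textit{Ann. Appl. Probab.} 35 (2025).

\bibitem{KP} A.~E.~Kyprianou and Z.~Palmowski.
Quasi-stationary distributions for L\'evy processes.
\textit{Bernoulli} 12 (2006), 571--581.

\bibitem{MPSM} S.~Mart\'inez, P.~Picco and J.~San Mart\'in.
Domain of attraction of quasi-stationary distributions for the Brownian motion with drift.
\textit{Adv. Appl. Probab.} 30 (1998), 385--408.

\bibitem{O} W.~O\c{c}afrain.
$Q$-processes and asymptotic properties of Markov processes conditioned not to hit moving boundaries.
\textit{Stochastic Process. Appl.} 130 (2020), 3445--3476.

\bibitem{St} C.~Stone.
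Ratio limit theorems for random walks on groups.
\textit{Trans. Amer. Math. Soc.} 125 (1966), 86--100.

\bibitem{T} O.~Tough.
Selection principle for the Fleming--Viot process with drift $-1$.
arXiv:2306.03585.

\bibitem{Y} K.~Yamato.
Existence of quasi-stationary distributions for spectrally positive L\'evy processes on the half-line.
arXiv:2208.11734.

\end{thebibliography}

\end{document}
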